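# Palindromic continued fractions and a question of Fischler

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 2007, S. Fischler studied an exponent $\beta_0(\xi)$ which measures how often a real number $\xi$ and its square admit simultaneous rational approximations as good as those produced by palindromes. He asked whether the uniform exponent $\hat\lambda_2(\xi)$ equals $1/\beta_0(\xi)$ whenever $\beta_0(\xi)<2$, and A. Poëls proved this equality for $\beta_0(\xi)<\sqrt3$. We answer the question in the negative by means of explicit continued fractions. We also show that the equality can fail with $\beta_0(\xi)<1.852$, and that $\hat\lambda_2$ can take continuum many values while $\beta_0<2$ stays fixed.

## 1. Introduction

Fix a real number $\xi$ which is neither rational nor quadratic. For $\mathbf x=(x_0,x_1,x_2)\in\mathbf R^3$, write
$$\|\mathbf x\|=\max_j|x_j|\quad\text{and}\quad L(\mathbf x)=\max\{|x_0\xi-x_1|,\ |x_0\xi^2-x_2|\}.$$
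Given $\mu\in[0,1)$, let $\hat\lambda(\xi,\mu)$ be the supremum of the numbers $\lambda\geqslant0$ for which the system
$$0<\|\mathbf x\|\leqslant X,\qquad L(\mathbf x)\leqslant X^{-\lambda},\qquad L(\mathbf x)\leqslant\|\mathbf x\|^{-\mu}\tag{1.1}$$
is solvable in $\mathbf Z^3$ for all large $X$ (and $0$ if there is no such $\lambda$). The usual uniform exponent and Fischler's exponent are respectively
$$\hat\lambda_2(\xi)=\hat\lambda(\xi,0)\quad\text{and}\quad\beta_0(\xi)=\lim_{\mu\to1^-}1/\hat\lambda(\xi,\mu).$$
Clearly $\hat\lambda_2(\xi)\geqslant1/\beta_0(\xi)$. With $\gamma=(1+\sqrt5)/2$, the following is known.

(1) One has $1/2\leqslant\hat\lambda_2(\xi)\leqslant1/\gamma$, the upper bound being due to Davenport and Schmidt [2]. Roy [6] showed that it is attained, using the palindromic prefixes of the Fibonacci word.

(2) Bugeaud and Laurent [1] computed $\hat\lambda_2(\xi)$ when the partial quotients of $\xi$ form a characteristic Sturmian word. Here too, its value is given by the growth rate of the palindromic prefixes.

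(3) Fischler [3, 4] proved that, if $\beta_0(\xi)<2$, the very good approximations to $\xi$ obey the same kind of recurrence as the palindromic prefixes of a word. In this way he described the values of $\beta_0$ below $2$. He asked in [4]: *does $\beta_0(\xi)<2$ imply $\hat\lambda_2(\xi)=1/\beta_0(\xi)$?*

(4) Poëls restated this problem in [5, §1] and proved that the equality holds under the stronger assumption $\beta_0(\xi)<\sqrt3$.

We show that the answer is no. Throughout, $a$ and $b$ are arbitrary distinct positive integers, and $\mathcal C$ is the set of transcendental numbers $[0;c_1,c_2,\dots]$ with all $c_j\in\{a,b\}$.

THEOREM 1.1. – *There is an explicit number $\xi\in\mathcal C$ with*
$$\frac{25}{13}\leqslant\beta_0(\xi)\leqslant\frac{127}{64}\quad\text{and}\quad\hat\lambda_2(\xi)\geqslant\frac47 .$$
*In particular, $\beta_0(\xi)<2$ and $\hat\lambda_2(\xi)>1/\beta_0(\xi)$.*

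As in [6], each palindromic prefix of the continued fraction gives a symmetric matrix, and so an approximation to $(\xi,\xi^2)$. The new ingredient is a congruence (Lemma 2.1). For a suitable arrangement of the palindromes, the matrices on either side of each large gap are congruent modulo the trace of an earlier matrix. The plane that they span then contains further integer points. These are too weak to affect $\beta_0$, but they increase $\hat\lambda_2$.

The same mechanism yields examples where both exponents are known exactly. Let $\Theta$ be the set of irrational numbers $\theta=[s;a_1,a_2,\dots]$ with $s\geqslant3$ and $a_j<s$ for all $j$. It has continuum many elements already in the interval $(3,4)$.

THEOREM 1.2. – *For each $\theta\in\Theta$ with $\theta<(5+\sqrt{41})/2$, there is a number $\xi\in\mathcal C$ with*
$$\beta_0(\xi)=\frac{9\theta+7}{5\theta+3}<2\quad\text{and}\quad\hat\lambda_2(\xi)=\frac{\theta+1}{2\theta+1}>\frac1{\beta_0(\xi)}.$$

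For $\theta=[5;1,1,\dots]=4+\gamma$, this gives $\beta_0(\xi)=1.8514\ldots$ and $1/\hat\lambda_2(\xi)=1.8488\ldots$ So the constant $\sqrt3=1.7320\ldots$ in (4) cannot be replaced by $1.852$. We do not determine the best constant between these two values.

Finally, no other formula can express $\hat\lambda_2$ in terms of $\beta_0$ on the whole range $\beta_0<2$.

THEOREM 1.3. – *There is an increasing sequence $B_1=2-\gamma^{-6},B_2,B_3,\dots$ with limit $2$ such that, for each $N\geqslant1$:*

*(1) some $\xi\in\mathcal C$ has $\beta_0(\xi)=B_N$ and $\hat\lambda_2(\xi)\geqslant4/7$;*

*(2) for each $\theta\in\Theta$ with $(2\theta+1)/(\theta+1)\leqslant B_N$, some $\xi\in\mathcal C$ has $\beta_0(\xi)=B_N$ and $\hat\lambda_2(\xi)=(\theta+1)/(2\theta+1)$.*

## 2. Continued fractions with returns

We build words on $\{a,b\}$ by the recurrence studied in [3]. Let $(e_i)_{i\geqslant2}$ be a sequence of integers with $1\leqslant e_i\leqslant i$, and put $\psi(i)=i-e_i$. Let $\pi_0$ be the empty word and let $u_0=a$, $u_1=ab$. Define
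$$u_i=u_{i-1}u_{i-2}\cdots u_{\psi(i)}\quad(i\geqslant2),\qquad\pi_{i+1}=u_i\pi_i\quad(i\geqslant0).$$
Thus $\pi_1=a$, $\pi_2=aba$, and $\pi_i=u_i\pi_{\psi(i)}$ for $i\geqslant2$. If $\pi_i$ and $\pi_{\psi(i)}$ are palindromes, then $\pi_{i+1}=u_i\pi_{\psi(i)}\tilde u_i$, where $\tilde u_i$ is the reversal of $u_i$. By induction, each $\pi_i$ is therefore a palindrome and a prefix of $\pi_{i+1}$. We denote by $w$ the limit word and put $\xi=[0;w]$.

We call $(e_i)$ *admissible* if it is a concatenation of pieces of the following two kinds.

- A *run* $R_s=(1,\dots,1,s+1)$, where $s\geqslant1$ and there are $s-1$ ones. In particular $R_1=(2)$.
- A *return*, that is a single term $e_i=e_{i-4}+4$. It is allowed at an index $i\geqslant6$ when the two preceding pieces are $R_1$. It satisfies $\psi(i)=\psi(i-4)$.

Sequences made only of runs give Sturmian words. From now on, $(e_i)$ is admissible. Note that $e_i\geqslant2$ exactly when a piece ends at $i$.

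For a word $u$, let $\Phi(u)$ be the product of the matrices $\begin{pmatrix}c&1\\1&0\end{pmatrix}$ as $c$ runs through its letters. Let $K(u)$ be the upper left entry of $\Phi(u)$, which is its largest entry. We have
$$K(u)K(u')\leqslant K(uu')\leqslant2K(u)K(u').\tag{2.1}$$
Following [6], we note that $\mathbf y_i=\Phi(\pi_i)$ is symmetric. We identify it with a point of $\mathbf Z^3$ through $(x_0,x_1,x_2)\leftrightarrow\begin{pmatrix}x_0&x_1\\x_1&x_2\end{pmatrix}$. This point is primitive, as the matrix has determinant $\pm1$. Put
$$Y_i=\|\mathbf y_i\|=K(\pi_i),\qquad\ell_i=\log Y_i,\qquad h_i=\log K(u_i),\qquad t_i=\operatorname{tr}\Phi(u_i)\geqslant K(u_i).$$
The length of $u_i$ never decreases, and it increases when $e_i\geqslant2$. Hence $h_i\to\infty$. By (2.1),
$$\ell_{i+1}=\ell_i+h_i+O(1)\quad\text{and}\quad\ell_{i+1}=2\ell_i-\ell_{\psi(i)}+O(1),\tag{2.2}$$
with absolute implied constants. Since $\mathbf y_{i+1}=\Phi(u_i)\mathbf y_i=\Phi(u_i)^2\mathbf y_{\psi(i)}$, the Cayley–Hamilton theorem gives
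$$\mathbf y_{i+1}=\mathbf y_i\,\mathbf y_{\psi(i)}^{-1}\,\mathbf y_i=t_i\mathbf y_i\pm\mathbf y_{\psi(i)}\qquad(i\geqslant2).\tag{2.3}$$
We write $\wedge$ for the cross product and $\Delta_i=\det(\mathbf y_{i-1},\mathbf y_i,\mathbf y_{i+1})$.

LEMMA 2.1. – *If a run occupies the indices $j+1,\dots,j+s$, then $\Delta_{j+s}=\pm\Delta_j$. If there is a return at $i$, then*
$$\Delta_i=\pm t_{i-2}t_{i-4}\Delta_{i-3},\qquad\mathbf y_i\wedge\mathbf y_{i+1}\equiv0\pmod{t_{i-2}},\qquad h_i=4h_{i-2}+O(1).$$
*Moreover, $\Delta_i\neq0$ whenever $e_i\geqslant2$.*

*Proof.* Along a run, (2.3) gives $\mathbf y_{j+s-1}\wedge\mathbf y_{j+s}=\pm\mathbf y_j\wedge\mathbf y_{j+1}$ and $\mathbf y_{j+s+1}=t_{j+s}\mathbf y_{j+s}\pm\mathbf y_{j-1}$. The first assertion follows.

Suppose that there is a return at $i$. Put $\mathbf v=\mathbf y_{\psi(i)}=\mathbf y_{\psi(i-4)}$, $\mathbf p=\mathbf y_{i-4}$, $\mathbf q=\mathbf y_{i-3}$ and $\mathbf r=\mathbf y_{i-2}$. Applying (2.3) at the indices $i-4$, $i-2$, $i-1$ and $i$, we get
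$$\begin{aligned}\mathbf q&=\mathbf p\mathbf v^{-1}\mathbf p=t_{i-4}\mathbf p\pm\mathbf v,&\mathbf y_{i-1}&=t_{i-2}\mathbf r\pm\mathbf p,\\ \mathbf y_i&=\mathbf y_{i-1}\mathbf q^{-1}\mathbf y_{i-1}=t_{i-1}\mathbf y_{i-1}\pm\mathbf q,\qquad&\mathbf y_{i+1}&=t_i\mathbf y_i\pm\mathbf v.\end{aligned}$$
Therefore
$$\Delta_i=\pm\det(\mathbf y_{i-1},\mathbf q,\mathbf v)=\pm t_{i-4}\det(\mathbf y_{i-1},\mathbf q,\mathbf p)=\pm t_{i-4}t_{i-2}\Delta_{i-3}.$$
Modulo $t_{i-2}$, we have $\mathbf y_{i-1}\equiv\pm\mathbf p$, and so
$$\mathbf y_i\equiv\mathbf p\mathbf q^{-1}\mathbf p=\mathbf v.$$
Hence $\mathbf y_i\wedge\mathbf y_{i+1}=\pm\mathbf y_i\wedge\mathbf v\equiv0$.

Next, write $C=u_{i-3}$ and $D=u_{i-4}=u_{i-5}\cdots u_{\psi(i)}$. Then $u_{i-2}=CD$, $u_{i-1}=CDC$ and $u_i=CDC\cdot CD\cdot C\cdot D\cdot D$. The last word has four factors $C$ and four factors $D$, so (2.1) gives $h_i=4h_{i-2}+O(1)$.

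Finally, a direct computation gives $\Delta_1=b-a\neq0$. A run starts just after the index $1$ or just after the end of a piece. For a return at $i$, a piece ends at $i-3$. The last assertion thus follows by induction. □

We shall use the standard estimates (see [2])
$$\begin{aligned}|x_0x_2-x_1^2|&\ll\|\mathbf x\|L(\mathbf x),\qquad\|\mathbf x\wedge\mathbf x'\|\ll\|\mathbf x\|L(\mathbf x')+\|\mathbf x'\|L(\mathbf x),\\ |\det(\mathbf x,\mathbf x',\mathbf x'')|&\ll\|\mathbf x\|L(\mathbf x')L(\mathbf x'')+\|\mathbf x'\|L(\mathbf x)L(\mathbf x'')+\|\mathbf x''\|L(\mathbf x)L(\mathbf x'),\end{aligned}\tag{2.4}$$
obtained by writing $\mathbf x=x_0(1,\xi,\xi^2)+O(L(\mathbf x))$.

If $\pi_i$ has length $n\geqslant1$ and $p_n/q_n$ is the $n$-th convergent of $\xi$, then $\mathbf y_i=(q_n,p_n,p_{n-1})$ and $q_{n-1}=p_n$. Both $|q_n\xi-p_n|$ and $|q_{n-1}\xi-p_{n-1}|$ are less than $1/q_n$, so $L(\mathbf y_i)\leqslant2/Y_i$. With the first estimate in (2.4), this gives
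$$L(\mathbf y_i)\asymp Y_i^{-1}.\tag{2.5}$$

The number $\xi$ is not quadratic or rational. Indeed, a nonzero integer vector orthogonal to $(1,\xi,\xi^2)$ would, by (2.5), be orthogonal to $\mathbf y_i$ for all large $i$, contrary to Lemma 2.1. Now Schmidt's theorem [7, Ch. VI] states that, for an algebraic $\xi$ of degree at least $3$ and any $\epsilon>0$, only finitely many nonzero $\mathbf x\in\mathbf Z^3$ satisfy $L(\mathbf x)\leqslant\|\mathbf x\|^{-1/2-\epsilon}$. So $\xi\in\mathcal C$.

For $i\geqslant2$, let $V_i$ be the plane spanned by $\mathbf y_i$ and $\mathbf y_{i+1}$, and let $Z_i$ be the norm of a primitive integer vector orthogonal to $V_i$. Put
$$\rho_i=\frac{\ell_{i+1}}{\ell_i}\quad\text{and}\quad\sigma_i=1+\frac{\log Z_i}{\ell_i}.$$

LEMMA 2.2. – *As $i\to\infty$, we have:*

*(1) $Z_i\ll Y_{i+1}/Y_i$, and so $\sigma_i\leqslant\rho_i+o(1)$;*

*(2) $Z_i\gg Y_{i-1}$ and $\sigma_i\geqslant\rho_i-(\log|\Delta_i|)/\ell_i-o(1)$, if $e_i\geqslant2$;*

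*(3) $\rho_i\leqslant7/4+o(1)$, if $e_i\leqslant2$;*

*(4) $\sigma_i\leqslant7/4+o(1)$, if there is a return at $i$.*

*Proof.* We first check that $\|\mathbf y_i\wedge\mathbf y_{i+1}\|\asymp Y_{i+1}/Y_i$. The upper bound follows from (2.4) and (2.5). For the lower bound, the point $\mathbf y_i-(Y_i/Y_{i+1})\mathbf y_{i+1}$ has norm at most $\|\mathbf y_i\wedge\mathbf y_{i+1}\|/Y_{i+1}$. Thus
$$Y_i^{-1}\ll L(\mathbf y_i)\ll Y_iY_{i+1}^{-2}+\|\mathbf y_i\wedge\mathbf y_{i+1}\|/Y_{i+1},$$
and the term $Y_iY_{i+1}^{-2}$ is negligible because $Y_{i+1}/Y_i\to\infty$. Hence
$$Z_i\asymp Y_{i+1}/(g_iY_i),$$
where $g_i$ is the greatest common divisor of the coordinates of $\mathbf y_i\wedge\mathbf y_{i+1}$. This proves (1).

If $e_i\geqslant2$, then $g_i$ divides the nonzero integer $\Delta_i$, which gives the bound for $\sigma_i$ in (2). Moreover, the integer point $\mathbf y_{i-1}$ is not in $V_i$, so its distance to $V_i$ is $\gg1/Z_i$. On the other hand, its distance to the line $\mathbf R\mathbf y_i$ is $\ll\|\mathbf y_{i-1}\wedge\mathbf y_i\|/Y_i\ll1/Y_{i-1}$. This completes the proof of (2).

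By (2.2), we have $\ell_{j+1}\leqslant2\ell_j+O(1)$ for all $j$. If $e_i\leqslant2$, it follows that $\ell_{\psi(i)}\geqslant\ell_i/4-O(1)$, and (2.2) gives (3).

At a return, Lemma 2.1 shows that $g_i\geqslant t_{i-2}\gg K(u_i)^{1/4}$. Hence $Z_i\ll K(u_i)^{3/4}\leqslant Y_i^{3/4}$, which is (4). □

THEOREM 2.3. – *Suppose that $\limsup\rho_i<2$. Then*
$$\beta_0(\xi)=\limsup_{i\to\infty}\rho_i\quad\text{and}\quad1/\hat\lambda_2(\xi)=\limsup_{i\to\infty}\sigma_i.$$

The first formula is of the kind established by Fischler in [4]. We prove both below.

Theorem 1.1 follows from this result. Take $e_i=6$ when $i\geqslant6$ is a multiple of $3$, and $e_i=2$ otherwise. This sequence is admissible, with a return at each term $6$. Since $\ell_{i-6}\geqslant\ell_i/64-O(1)$, we have $\limsup\rho_i\leqslant2-1/64$. By Lemma 2.2, we have $\limsup\sigma_i\leqslant7/4$, so $\hat\lambda_2(\xi)\geqslant4/7$.

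It remains to bound $\rho_i$ from below at a return. As all $e_j$ are at least $2$, we have $h_j\geqslant h_{j-1}+h_{j-2}$ for $j\geqslant2$. This implies that $h_j$ grows exponentially, that $h_0+\dots+h_{i-7}\leqslant h_{i-5}$, and that $h_{i-2}\geqslant3h_{i-5}$. So $\ell_{i-6}\leqslant h_{i-5}+O(i)$, and Lemma 2.1 gives
$$\ell_i-\ell_{i-6}=h_i+O(1)=4h_{i-2}+O(1)\geqslant12\,\ell_{i-6}-O(i).$$
Thus $\rho_i\geqslant2-1/13-o(1)$ at the returns, and $\beta_0(\xi)\geqslant25/13$.

*Proof of Theorem 2.3.* Put $\beta=\limsup\rho_i$. We start with the following claim.

(∗) *There is a constant $c>0$ such that, for all large $i$, each nonzero $\mathbf x\in\mathbf Z^3$ with $\|\mathbf x\|\leqslant Y_{i+1}$ and $L(\mathbf x)\leqslant c/Y_i$ lies in $V_i$ and satisfies $\|\mathbf x\|\gg Y_iZ_i$.*

Indeed, (2.4) gives $|\det(\mathbf y_i,\mathbf y_{i+1},\mathbf x)|\ll Y_{i+1}/Y_i^2$. This tends to $0$ since $\beta<2$, so $\mathbf x\in V_i$. If $c$ is small, (2.5) shows that $\mathbf x$ is not a multiple of the primitive point $\mathbf y_i$. Then
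$$1\leqslant Z_i\leqslant\|\mathbf x\wedge\mathbf y_i\|\ll\|\mathbf x\|/Y_i+c,$$
and the claim follows for $c$ small enough.

*The exponent $\hat\lambda_2$.* Take $X=c'Y_iZ_i$ with a small constant $c'>0$. Then $X\leqslant Y_{i+1}$ by Lemma 2.2 (1). By (∗), no nonzero integer point of norm at most $X$ has $L(\mathbf x)\leqslant c/Y_i$. Hence $\hat\lambda_2(\xi)\leqslant\liminf1/\sigma_i$.

Conversely, let $Y_i\leqslant X\leqslant Y_{i+1}$ with $i$ large. The lattice $V_i\cap\mathbf Z^3$ has covolume $\asymp Z_i$, and $Z_i\ll Y_i\leqslant X$. Apply Minkowski's theorem to a rectangle in $V_i$ with one side parallel to $\mathbf y_{i+1}$. It gives a nonzero integer point $\mathbf x=\tau\mathbf y_{i+1}+\mathbf x'$ with
$$\|\tau\mathbf y_{i+1}\|\leqslant X/2\quad\text{and}\quad\|\mathbf x'\|\ll Z_i/X.$$
So $\|\mathbf x\|\leqslant X$, and $L(\mathbf x)\ll X/Y_{i+1}^2+Z_i/X\ll Z_i/X$. One of the points $\mathbf y_i$ and $\mathbf x$ therefore has
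$$L\ll\min\{Y_i^{-1},\,Z_i/X\}\leqslant Y_i^{-(1-1/\sigma_i)}(Z_i/X)^{1/\sigma_i}=X^{-1/\sigma_i}.$$
This proves the formula for $\hat\lambda_2(\xi)$.

*The exponent $\beta_0$.* Let $\mu<1$ and $\lambda<1/\beta$. For $i$ large and $Y_i\leqslant X<Y_{i+1}$, the point $\mathbf y_i$ solves (1.1). Thus $\hat\lambda(\xi,\mu)\geqslant1/\beta$.

For the reverse inequality, fix $\beta'\in(\beta,2)$. Since $2/\beta'+1>\beta'$, every $\mu$ close enough to $1$ satisfies
$$(1+\mu)/\beta'+\mu>\beta'.\tag{2.6}$$
Let $i$ be large with $e_i\geqslant2$. Suppose that a nonzero integer point $\mathbf x$ has $\|\mathbf x\|<Y_{i+1}$ and $L(\mathbf x)\leqslant\min\{c/Y_i,\|\mathbf x\|^{-\mu}\}$. By (∗), it lies in $V_i$ and $\|\mathbf x\|\gg Y_iZ_i$. It is not a multiple of $\mathbf y_{i+1}$, so
$$Z_i\leqslant\|\mathbf x\wedge\mathbf y_{i+1}\|\ll Y_{i+1}\|\mathbf x\|^{-\mu}+\|\mathbf x\|/Y_{i+1}\ll Y_{i+1}\|\mathbf x\|^{-\mu}\ll Y_{i+1}(Y_iZ_i)^{-\mu}.$$
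By Lemma 2.2 (2), this gives $Y_{i-1}^{1+\mu}Y_i^{\mu}\ll Y_{i+1}$. But $Y_{i-1}\geqslant Y_i^{1/\beta'}$ and $Y_{i+1}\leqslant Y_i^{\beta'}$, which contradicts (2.6). So there is no such point. Taking $X=Y_{i+1}/2$ in (1.1), we conclude that $\hat\lambda(\xi,\mu)$ is at most the lower limit of $1/\rho_i$ over the indices with $e_i\geqslant2$.

If $e_i=1$, let $j<i$ be the last index with $e_j\geqslant2$. Then $u_i=u_j$, so $\rho_i\leqslant\rho_j+o(1)$ by (2.2). The lower limit above is therefore $1/\beta$. Hence $\hat\lambda(\xi,\mu)=1/\beta$ for $\mu$ close to $1$, and $\beta_0(\xi)=\beta$. □

## 3. Other examples

To obtain exact values, we insert finite blocks far apart in the constant sequence $2,2,2,\dots$. A *block* is a finite sequence $(f_0,\dots,f_r)$ which forms a concatenation of pieces when placed after a long string of twos, and in which no return comes before a run $R_s$ with $s\geqslant2$. We call *exit* the last index of such a run. The *model* of the block is the sequence defined by
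$$m_j=\gamma^j\quad(j\leqslant0),\qquad m_{j+1}=2m_j-m_{j-f_j}\quad(0\leqslant j\leqslant r).$$
Let $\rho$ be the maximum of $7/4$ and of the ratios $m_{j+1}/m_j$ for $0\leqslant j\leqslant r$. Let $\sigma$ be defined in the same way, using only the exits $j$.

LEMMA 3.1. – *Let $\mathcal B_1,\mathcal B_2,\dots$ be blocks. Denote by $\rho^*$ and $\sigma^*$ the upper limits of their numbers $\rho$ and $\sigma$, and suppose that $7/4<\rho^*<2$. Then there is a number $\xi\in\mathcal C$ with $\beta_0(\xi)=\rho^*$ and $\hat\lambda_2(\xi)\geqslant1/\sigma^*$, with equality if $\sigma^*>7/4$.*

*Proof.* Suppose that finitely many pieces have been chosen, and continue with twos. From then on $|\Delta_i|$ is constant by Lemma 2.1, and $h_i=h_{i-1}+h_{i-2}+O(1)$. Since $h_i\to\infty$, we get $h_i=c_1\gamma^i+O(1)$ and $\ell_i=c_2\gamma^i+O(i)$ with $c_1,c_2>0$.

Now insert a given block at the index $k$, so that $e_{k+j}=f_j$. By (2.2), as $k\to\infty$, we have $\ell_{k+j}/\ell_k\to m_j$ for each fixed $j\leqslant r+1$. In particular, $\rho_{k+j}\to m_{j+1}/m_j$ for $0\leqslant j\leqslant r$. At each exit $j$, Lemma 2.1 gives $|\Delta_{k+j}|=|\Delta_{k-1}|$, which does not depend on $k$.

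We may therefore insert $\mathcal B_1,\mathcal B_2,\dots$ one after the other, so far apart that, for the $n$-th block,
$$|\rho_{k+j}-m_{j+1}/m_j|\leqslant1/n\quad\text{for all }j,\qquad(\log|\Delta_{k+j}|)/\ell_{k+j}\leqslant1/n\quad\text{at the exits}.$$
Outside the blocks we have $e_i=2$, so Lemma 2.2 (3) gives $\limsup\rho_i=\rho^*$. At the exits, Lemma 2.2 (1) and (2) give $\sigma_i=\rho_i+o(1)$. At any other index, either $e_i\leqslant2$ or there is a return, and so $\sigma_i\leqslant7/4+o(1)$. We conclude by Theorem 2.3. □

We next compute the model of a block made of runs. Put $d_j=m_{j+1}-m_j$. Suppose that $d_j=m_{j-1}$, as is the case for $j=-1$, and that $R_s$ occupies the indices $j+1,\dots,j+s$. Then $d_j=\dots=d_{j+s-1}$, and
$$m_{j+s-1}=sd_j+d_{j-1}=d_{j+s},\qquad m_{j+s}=(s+1)d_j+d_{j-1}.$$
So the relation $d_j=m_{j-1}$ holds again at the end of the run. The quotient $x=d_j/d_{j-1}$, initially equal to $\gamma$, is replaced by $x'=s+1/x$, and
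$$(m_{j+s-1},\,m_{j+s},\,m_{j+s+1})=d_j\,(x',\,x'+1,\,2x'+1).\tag{3.1}$$
The ratios $m_{i+1}/m_i$ at the indices $i$ inside the run are smaller than the ratio at $j$.

Given $\theta=[s;a_1,a_2,\dots]\in\Theta$, consider the blocks
$$\mathcal A_n=R_{a_n}\cdots R_{a_1}R_s.$$
The last value of $x'$ is $\theta_n=[s;a_1,\dots,a_n,\gamma]$, which exceeds $s\geqslant3$ and tends to $\theta$. All earlier values are less than $s$. By (3.1), the numbers $\rho$ and $\sigma$ of $\mathcal A_n$ are both equal to
$$\frac{2\theta_n+1}{\theta_n+1}>\frac74.\tag{3.2}$$

*Proof of Theorem 1.2.* Let $\mathcal B_n$ be $\mathcal A_n$ followed by $R_1$, $R_1$ and a return, say at the index $i$. Then $i-3$ is the exit of $R_s$, so $f_{i-4}=1$ and $f_i=5$. By (3.1) and the recurrence, the terms $m_{i-5},m_{i-4},\dots,m_{i+1}$ are proportional to
$$\theta_n-1,\quad\theta_n,\quad\theta_n+1,\quad2\theta_n+1,\quad3\theta_n+2,\quad5\theta_n+3,\quad9\theta_n+7.$$
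The ratios at the two pieces $R_1$ are less than $7/4$. Hence
$$\sigma^*=\frac{2\theta+1}{\theta+1}>\frac74\quad\text{and}\quad\rho^*=\max\Big\{\sigma^*,\ \frac{9\theta+7}{5\theta+3}\Big\}<2.$$
The second term of the maximum exceeds the first exactly when $\theta^2-5\theta-4<0$, that is when $\theta<(5+\sqrt{41})/2$. The result now follows from Lemma 3.1. □

*Proof of Theorem 1.3.* Consider the block
$$\mathcal S_N=(6,\,2,2,2,\,10,\,2,2,2,\,14,\,\dots,\,2,2,2,\,4N+2).$$
It has returns at $j=0,4,\dots,4N-4$, each with $j-f_j=-6$, and it has no exit. The ratio at such a return is $2-\gamma^{-6}/m_j$. The other ratios are at most $7/4$, because $m_{j+1}\leqslant2m_j$ for all $j$. So $\sigma=7/4$, and $\rho$ is equal to
$$B_N=2-\gamma^{-6}/m_{4N-4}.$$
The terms $m_j$ do not depend on $N$ as long as they are defined, and their differences are positive and non-decreasing. Thus $B_N$ increases to $2$, and $B_1=2-\gamma^{-6}$.

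Part (1) follows from Lemma 3.1 applied to the constant sequence $\mathcal S_N,\mathcal S_N,\dots$. For part (2), apply it to $\mathcal S_N,\mathcal A_1,\mathcal S_N,\mathcal A_2,\dots$. By (3.2), we then have $\sigma^*=(2\theta+1)/(\theta+1)>7/4$ and $\rho^*=\max\{B_N,\sigma^*\}=B_N$. □
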